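\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Random Transverse Field Ising model on the Cayley Tree : \\ exact coupling to the boundary within Boundary Strong Disorder Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boundary Strong Disorder Renormalization of Monthus and Garel reduces the Random Transverse Field Ising model on a Cayley tree to a recursion for the renormalized fields and for the coupling $J^{ext}_n$ to the boundary. We derive the exact typical and averaged growth rates of $J^{ext}_n$ for every branching ratio $K\ge 2$ and for general distributions of the fields, discrete or continuous. The result corrects the Directed Polymer with independent energies that was proposed for the region containing quantum clusters. The type of the transition is decided by one number $s_*$, the inverse dynamical exponent at the threshold $J_*$ where an extensive cluster appears. (a) For $s_*>1$, the transition occurs below $J_*$, with $\nu_{typ}=1$. (b) For $s_*\le 1$, it occurs at $J_*$ and is of mixed order: the typical correlation length diverges on the disordered side with $\nu_{typ}=3/4$ exactly, while the growth rate jumps on the ordered side. Fields uniform on $[0,h_{max}]$ give (b) for every $K$. For binary fields the phase diagram is explicit, and for $K=2$ the change from (a) to (b) takes place at $h_2/h_1=9$.
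\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quantum Ising Hamiltonian
\begin{equation}
{\cal H}=-J\sum_{<i,j>}\sigma^z_i\sigma^z_j-\sum_i h_i\sigma^x_i
\label{ham}
\end{equation}
on a Cayley tree of branching ratio $K\ge2$, with independent random transverse fields $h_i>0$. On the chain, Strong Disorder Renormalization can be solved \cite{fisher}. On the tree it generates loops, so that analytical work has relied on simplified schemes. The Quantum Cavity approach \cite{cavity} leads to a Directed Polymer \cite{DS} with the bare weights $J/h_i$, which ignores quantum clusters and has the typical correlation length exponent $\nu_{typ}=1$. A block renormalization, analyzed at lowest order in the couplings, also gives the exponent $1$ \cite{M17}.

The Boundary Strong Disorder RG of Monthus and Garel \cite{MG} keeps the clusters, by decimating the generations one after the other from the leaves. These authors found two types of transition: (a) while the clusters are still finite, with $\nu_{typ}=1$; (b) at the onset of an extensive cluster, where they measured an exponent close to $0.75$ for a length $n_*$ defined in the ordered phase. When sites and bonds are both decimated, their detailed analysis concerns binary fields on the tree $K=2$, and treats the coupling to the boundary as a polymer with independent effective energies.

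The recursion for the fields alone has relatives in probability theory \cite{AB}. For integer logarithms, it is the parking process on a tree. Aldous, Contat, Curien and H\'enard \cite{ACCH} located its threshold on the binary tree and showed that the transition is discontinuous. Contat and Curien \cite{CC} proved that the tail exponents $3/2$ and $5/2$ are universal for bounded integer variables. They also showed that large critical clusters of flux $k$ have height $k^{3/2}$ and volume $k^2$, which points to an exponent $3/4$. When the disorder sits on the leaves only, one has the Derrida--Retaux model \cite{DR}, whose exponent $1/2$ has been established on both sides of the transition \cite{CDDHLS,CHS}. These works do not treat the coupling to the boundary.

Here we solve the RG rules of \cite{MG} for this coupling, with real-valued disorder and any $K$. The effective energies are strongly correlated along a branch, and we take these correlations into account exactly. This changes the critical line. It also changes the nature of the transition (b), where independent energies would give a finite typical correlation length, whereas the true one diverges with $\nu_{typ}=3/4$. All results are proved for the RG rules. We make no claim on the accuracy of these rules for the ground state of Eq. \ref{ham}.

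The RG rules and the results are stated in section \ref{s2}. Sections \ref{s3} and \ref{s4} are devoted to the renormalized fields and to the coupling to the boundary, and section \ref{s5} to the two types of transition. The length $n_*$ is studied in section \ref{s6}, and binary fields in section \ref{s7}. The classical theorems that we use are listed in the Appendix.

\section{Boundary Strong Disorder RG and statement of the results}
\label{s2}

\subsection{Notations}

The leaves form the generation $0$, where $h^R=h$ and $J^{ext}=1$. For a site $v$ with $K$ children $c$, the rules of \cite{MG} read
\begin{equation}
h^R_v=h_v\prod_c\min\left(1,\frac{h^R_c}{J}\right),\qquad
J^{ext}_v=\sum_c J^{ext}_c\min\left(1,\frac{J}{h^R_c}\right).
\end{equation}
With $\omega_v=\ln(J/h_v)$ and $W_v=\ln(J/h^R_v)$, they become
\begin{equation}
W_v=\omega_v+\sum_c Y_c,\qquad Y_v=\max(W_v,0),\qquad J^{ext}_v=\sum_c J^{ext}_c\,e^{\min(W_c,0)}.
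\label{rules}
\end{equation}
An index $n$ refers to a site of generation $n$.

We assume that $h$ is not constant and is bounded above, and we write $h_{min}\ge0$ for the bottom of its support. We also assume that
\begin{equation}
\phi(s)=\E\, e^{s\omega}
\end{equation}
is finite on an interval $[0,s_{max})$ with $0<s_{max}\le\infty$, and diverges at $s_{max}$ if $s_{max}$ is finite. This covers all the laws with $h_{min}>0$, as well as the uniform law on $[0,h_{max}]$. We fix $B>0$ such that $\omega\ge-B$ in the range of $J$ under study. The letters $c,C$ denote positive constants.

By induction, $W_n$ is the maximum of $\sum\omega$ over the connected sets of sites that have the given site at their top. We realize all the $W_n$ on one infinite tree, cut $n$ generations below its root. Then $W_n$ and $Y_n$ are nondecreasing in $n$, and nondecreasing and convex in $\theta=\ln J$.

\subsection{Threshold $J_*$ for an extensive cluster}

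Eq. \ref{rules} gives
\begin{equation}
K\,\E Y_n-B\le \E Y_{n+1}\le K\,\E Y_n+\E\max(\omega,0).
\label{mean}
\end{equation}
Hence either $\E Y_n\le B/(K-1)$ for all $n$, or $\E Y_n$ grows as $K^n$. The first condition is closed in $J$. It fails if $\E\omega>0$. It holds for small $J$, since $\phi(s)\le2^{-K}$ implies $\E e^{sY_n}\le2$ by induction. So it holds exactly for $J\le J_*$, for some finite $J_*\ge h_{min}$.

For $J\le J_*$, let $W$ and $Y$ be the limits as $n\to\infty$, and set
\begin{equation}
g(s)=\E\,e^{sY},\qquad \Lambda(s)=K\phi(s)\,g(s)^{K-1},\qquad L(s)=\ln\Lambda(s),\qquad s_+=\sup\{s: g(s)<\infty\},
\label{defL}
\end{equation}
with $L=+\infty$ where $g$ diverges. The negative moments of $h^R$ exist up to the order $s_+$, so that $1/s_+$ plays the role of the dynamical exponent. A star denotes values at $J_*$, and
\begin{equation}
s_*=s_+(J_*),\qquad \epsilon=|\ln (J/J_*)| .
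\end{equation}

For $J>J_*$, let $n_*$ be the first $n$ with $\E Y_n>2B$. By Eq. \ref{mean}, $\E Y_n$ is of order $K^{n-n_*}$ for $n\ge n_*$, so this is the length of \cite{MG}.

\subsection{Description of the two scenarios}

We will prove the following statements.

{\bf (i) Growth rates.} The limits $\lambda=\lim\frac1n\ln J^{ext}_n$ (in probability) and $\lambda_{av}=\lim\frac1n\ln\E J^{ext}_n$ exist, and
\begin{equation}
\lambda=\inf_{0<s\le1}\frac{L(s)}{s},\quad \lambda_{av}=\inf_{0\le s\le1}L(s)\quad{\rm for}\ J\le J_*,
\qquad\quad \lambda=\lambda_{av}=\ln K\quad{\rm for}\ J>J_*.
\label{main}
\end{equation}
The disordered phase $J<J_c$ is the region $\lambda<0$. There we write $\lambda=-1/\xi_{typ}$ and $\lambda_{av}=-1/\xi_{av}$.

{\bf (ii) Type of the transition.}

(a) If $s_*>1$, then $J_c<J_*$ is the unique solution of $\Lambda(1)=1$. Near $J_c$ one has $\xi_{typ}=\xi_{av}\sim C(J_c-J)^{-1}$, so that $\nu_{typ}=1$.

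(b) If $s_*\le1$, then $J_c=J_*$, and as $J$ increases to $J_c$
\begin{equation}
\xi_{typ}\sim C\,(J_c-J)^{-3/4},\qquad \frac{\xi_{av}}{\xi_{typ}}\to\frac1{s_*}.
\label{mainb}
\end{equation}
The amplitude is given in Eq. \ref{ampl}. The rate $\lambda$ vanishes at $J_c$ and equals $\ln K$ for all $J>J_c$.

If $\E(1/h)=\infty$, as for the uniform law, the transition is of type (b) for every $K$. If $K\,\Pb(h=h_{min})<1$, as for every continuous law, then $J_*>h_{min}$ and $s_*$ is finite. The fields $h^\kappa$ then give (a) for $0<\kappa<s_*$ and (b) for $\kappa\ge s_*$. Both scenarios thus occur, on the two sides of a single disorder strength.

{\bf (iii) Ordered side.} If $J_*>h_{min}$, then as $J$ decreases to $J_*$
\begin{equation}
c\,\epsilon^{-3/4}\le n_*\le C\,\epsilon^{-3/4}\ln(1/\epsilon).
\label{nstar}
\end{equation}

\section{Renormalized transverse fields in the region $J\le J_*$}
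\label{s3}

For $J\le h_{min}$, one has $Y=0$ and $s_+=\infty$. Unless stated otherwise we now take $h_{min}<J\le J_*$, so that $\phi(s)\to\infty$ as $s\to s_{max}$ in all cases.

\subsection{Equation for the generating function}

The $K^n$ sites $v$ at distance $n$ below the root carry independent copies $Y_v$ of $Y$, and $Y\ge Y_v-Bn$. If $\Pb(Y\le y)\ge1/2$, it follows that $\Pb(Y>y+Bn)\le K^{-n}\ln2$. Hence $s_+>0$.

The identity $e^{sY}=e^{sW}+1-e^{s\min(W,0)}$ gives, for $0\le s<s_+$,
\begin{equation}
g=\phi\,g^K+D,\qquad D(s)=\E\left[1-e^{s\min(W,0)}\right]\ge0 .
\label{eqg}
\end{equation}
In general $D$ is not explicit, but it is an entire function because $W\ge-B$. Eq. \ref{eqg} implies $\phi\le\phi g^{K-1}\le1$. Therefore $s_+<s_{max}$, and $g(s_+)$ is finite by monotone convergence.

Let $A=(K\phi)^{1/(K-1)}$ and $u=Ag$, so that $\Lambda=u^{K-1}$. Eq. \ref{eqg} becomes
\begin{equation}
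\Psi(u(s))=\Delta(s),\qquad \Psi(u)=\frac{K-1}{K}-u+\frac{u^K}{K},\qquad \Delta=\frac{K-1}{K}-AD .
\label{psi}
\end{equation}
The function $\Delta$ is analytic near $[0,s_{max})$, and $\Delta(0)>0$. The function $\Psi$ is positive for $u>0$ except at $u=1$, where $\Psi\simeq\frac{K-1}{2}(u-1)^2$. This extends to real variables the discriminant method used for integer variables in \cite{MG,ACCH}.

\subsection{Nature of the singularity}

By Landau's theorem (A1), $u$ is singular at $s_+$. The implicit function theorem then forces $u(s_+)=1$, so that $\Delta$ has a zero of some order $r$ at $s_+$.

Near $s_+$, $u-1$ is an analytic function of $\pm\sqrt\Delta$ with nonzero derivative. So $r$ is odd, since otherwise $u$ would be analytic. Moreover $L$ is a convergent series in $\sqrt{s_+-s}$, with leading term $\pm c(s_+-s)^{r/2}$.

Now $\ln g$ is convex, so that $L''\ge(\ln\phi)''\ge c>0$ on $(0,s_+)$. This excludes $r\ge5$ and fixes the sign in the two remaining cases. Using $L(0)=\ln K>0$, we obtain the following alternative.

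{\it Simple zero.} Here $L\simeq-c\sqrt{s_+-s}$. There is a unique $s_-<s_+$ such that $L>0$ on $[0,s_-)$ and $L<0$ on $(s_-,s_+)$. The only zeros of $\Delta$ in $[0,s_+]$ are $s_-$, which is double, and $s_+$.

{\it Triple zero.} Here $L\simeq+c(s_+-s)^{3/2}$. The function $L$ is positive and decreasing on $[0,s_+)$, and $\Delta>0$ there.

\subsection{Characterization of the threshold}
\label{stab}

Let $J\le J_*$, possibly with $J\le h_{min}$, and suppose that $\Lambda(s)<1$ for some $s>0$. The map $x\mapsto\phi(s)x^K+D(s)$ has slope $\Lambda(s)$ at its fixed point $g(s)$. So $\phi(s)x^K+D(s)<x$ for some $x>g(s)$.

Replace $\omega$ by a stochastically larger variable $\tilde\omega$, with $\tilde\phi(s)$ so close to $\phi(s)$ that this inequality survives. Run the new recursion with independent copies of $Y$ attached below the leaves. Its variables $\tilde W_n$ dominate $W$, so that the corresponding $\tilde D_n(s)$ is at most $D(s)$. By induction, $\E e^{s\tilde Y_n}\le x$ for all $n$. The same bound holds a fortiori with nothing attached below the leaves.

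In particular $J<J_*$. We conclude that $L_*\ge0$ everywhere, and there are two cases.

If $J_*>h_{min}$, the zero at the threshold is triple:
\begin{equation}
\Delta_*(s_*-x)\simeq a\,x^3,\qquad \Lambda_*(s_*-x)-1\simeq\sqrt{2(K-1)a}\;x^{3/2},\qquad a>0 .
\label{triple}
\end{equation}
For $J<J_*$, monotonicity gives
\begin{equation}
L(s_*)\le L_*(s_*)-s_*\epsilon=-s_*\epsilon<0 .
\label{neg}
\end{equation}
So for $h_{min}<J<J_*$ the zero is simple, with $s_-<s_*<s_+$.

If $J_*=h_{min}$, then $s_*=\infty$, and $K\phi_*(s)\ge1$ for all $s$. Letting $s\to\infty$ gives $K\,\Pb(h=h_{min})\ge1$. Since $\phi_*$ is strictly decreasing, we also have $L_*(1)>0$.

\subsection{Approach of the threshold from below}
\label{approach}

Let $J_*>h_{min}$ and $J=J_*e^{-\epsilon}$, with the same fields in the two systems. Then
\begin{equation}
D(s)-D_*(s)=s\,\epsilon M_\epsilon(s),\qquad M_\epsilon(s)=\frac1\epsilon\int_{-B}^0dx\,e^{sx}\,\Pb(W\le x<W_*).
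\end{equation}
Since $A_*=Ae^{s\epsilon/(K-1)}$, we obtain
\begin{equation}
\Delta=\Delta_*+\epsilon R_\epsilon,\qquad
R_\epsilon(s)=A(s)\left[\frac{e^{s\epsilon/(K-1)}-1}{\epsilon}\,D_*(s)-sM_\epsilon(s)\right].
\label{Reps}
\end{equation}

We first show that $R_\epsilon$ converges. By Eq. \ref{psi}, $\Delta(s_*)\ge0=\Delta_*(s_*)$. Hence $M_\epsilon(s_*)\le C$, and $M_\epsilon(0)\le e^{s_*B}M_\epsilon(s_*)$ is bounded too. From $\E\min(W,0)=\E\omega+(K-1)\E Y$, we get
\begin{equation}
\epsilon M_\epsilon(0)=\epsilon+(K-1)\,\E(Y_*-Y).
\end{equation}
Thus $\E(W_*-W)=\epsilon+K\,\E(Y_*-Y)\le C\epsilon$.

By convexity in $\theta$, the ratio $(W_*-W)/\epsilon$ increases to a limit $N$ as $\epsilon\to0$, and the last bound shows that $\E N<\infty$. Dominated convergence then gives
\begin{equation}
M_\epsilon(s)\to M(s)=\E\left[Ne^{sW_*};\,W_*\le0\right],\qquad R_\epsilon\to R=sA_*\left[\frac{D_*}{K-1}-M\right],
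\end{equation}
uniformly in a complex neighborhood of $[0,s_*]$.

Since $\Delta_*>0$ on $[0,s_*)$, the double zero $s_-$ tends to $s_*$. With $x=s_*-s_-$, the conditions $\Delta(s_-)=\Delta'(s_-)=0$ read
\begin{equation}
ax^3(1+o(1))=-\epsilon R_\epsilon(s_-),\qquad 3ax^2(1+o(1))=\epsilon R_\epsilon'(s_-).
\label{double}
\end{equation}
The second gives $x=O(\sqrt\epsilon)$, and the first then gives $R(s_*)=0$. Consequently
\begin{equation}
b\equiv R'(s_*)=s_*A_*(s_*)\left[\frac{D_*'(s_*)}{K-1}-M'(s_*)\right]>0 .
\end{equation}
Indeed $M'\le0$, while $D_*'>0$ because $\Delta_*(s_*)=0$ requires $\Pb(W_*<0)>0$.

Eq. \ref{double} now yields $x\sim\delta\equiv\sqrt{b\epsilon/(3a)}$ and $\epsilon R_\epsilon(s_-)\sim-a\delta^3$. A Taylor expansion of Eq. \ref{Reps} gives, locally uniformly in complex $y$,
\begin{equation}
\frac{\Delta(s_*+\delta y)}{a\delta^3}\to-y^3+3y+2=(1+y)^2(2-y).
\end{equation}
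By Hurwitz's theorem, $\Delta$ has two zeros near $y=-1$, which form the double zero $s_-$, and one real zero near $y=2$. The latter is the first zero beyond $s_-$, so it is $s_+$.

Between $s_-$ and $s_+$ we have $u\le1$, and Eq. \ref{psi} gives, uniformly on this interval,
\begin{equation}
L(s_*+\delta y)=-\sqrt{2(K-1)a}\;\delta^{3/2}\left[(1+y)\sqrt{|2-y|}+o(1)\right].
\label{scaling}
\end{equation}

\section{Renormalized coupling to the boundary}
\label{s4}

\subsection{Random walk along a branch}

By Eq. \ref{rules}, $J^{ext}_n$ is a sum over $K^n$ paths $(v_0,\dots,v_{n-1})$, where $v_j$ belongs to generation $j$. Each path has the weight $\exp\sum_j(W_{v_j}-Y_{v_j})$.

Let $X_0=\omega_{v_0}$. For $j\ge1$, let $X_j$ be the sum of $\omega_{v_j}$ and of the variables $Y_c$ of the $K-1$ children of $v_j$ that are off the path. These steps are independent, and $X_{j+1}$ has the law of
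\begin{equation}
X^{(j)}=\omega+Y_j^{(1)}+\dots+Y_j^{(K-1)} .
\label{step}
\end{equation}
Since $W_{v_j}=Y_{v_{j-1}}+X_j$, the $Y_{v_j}$ obey Lindley's recursion. With $S_0=0$ and $S_k=X_0+\dots+X_{k-1}$, its solution is $Y_{v_{n-1}}=S_n-\min_{k\le n}S_k$. The sum in the weight telescopes to $S_n-Y_{v_{n-1}}$, so that
\begin{equation}
J^{ext}_n=\sum_{\rm paths}\exp\left(\min_{0\le k\le n}S_k\right).
\label{paths}
\end{equation}
The weight of a path is thus governed by the minimum of a random walk.

\subsection{Upper bounds}

Let $J\le J_*$ and $0<s\le1$. We use $(\sum w)^s\le\sum w^s$, and $w\le w^s$ for $w\le1$. Together with $\min S_k\le S_n$, this shows that both $\E (J^{ext}_n)^s$ and $\E J^{ext}_n$ are at most
\begin{equation}
\Phi_n(s)\equiv K^n\,\E\,e^{s\min_{k\le n}S_k}\le\Lambda(s)^n .
\end{equation}
Markov's inequality gives the upper bounds in Eq. \ref{main}. For $J>J_*$, we simply use $J^{ext}_n\le K^n$.

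\subsection{Lower bounds}

For $J\le h_{min}$, the weights $e^{\omega}\le1$ are independent, and Eq. \ref{main} follows from the cascade theorem (A2). Let now $J>h_{min}$.

Different paths share their side branches, so that Eq. \ref{paths} is not a cascade. We therefore cut the tree into blocks of $m$ generations, and compute the $W_v$ in each block as if its lowest sites were leaves. This can only decrease the weights, and the result is a cascade whose $K^m$ weights are distributed as the terms of $J^{ext}_m$. Each additional generation costs at most a factor $e^{-B}$. So (A2) gives, in probability,
\begin{equation}
\liminf_n\frac1n\ln J^{ext}_n\ge\inf_{0<s\le1}\frac{\ln\Phi_m(s)}{ms}.
\label{block}
\end{equation}

Fix $j\ge0$ and $\alpha\ge0$, and define
\begin{equation}
L_j(t)=\ln\left(K\,\E e^{tX^{(j)}}\right),\qquad I_j(\alpha)=\inf_{t\ge0}\,[L_j(t)+\alpha t].
\end{equation}
The first $j+1$ steps of the walk are at least $-B$, and the others dominate independent copies of $X^{(j)}$. Applying (A3) to the steps $X^{(j)}+\alpha$ bounds the probability that $\min_k S_k\ge-\alpha m-B(j+1)$. As $m\to\infty$, we get
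\begin{equation}
\frac1m\ln\Phi_m(s)\ge I_j(\alpha)-s\alpha-o(1),
\end{equation}
uniformly in $0<s\le1$. Since $\E J^{ext}_m=\Phi_m(1)$, the averaged rate is at least $I_j(\alpha)-\alpha$. By Eq. \ref{block}, the typical rate obeys the same bound whenever $I_j(\alpha)>0$.

For $J>J_*$, one has $\E X^{(j)}>0$ for large $j$. Jensen's inequality gives $I_j(0)=\ln K$, as required.

For $J\le J_*$, the lower semicontinuous functions $L_j$ increase to $L$, and they are all bounded below by $\ln\phi$, which diverges at $s_{max}$. Hence $I_j(\alpha)$ increases to $I(\alpha)=\min_t[L(t)+\alpha t]$. It remains to choose $\alpha$. Let $\mu$ be the minimum of $L(s)/s$ on $(0,s_+]$. It satisfies $\mu\le0$ because $L(s_+)=0$.

If $\mu$ is attained at some $s\le1$, take any $\alpha>-\mu$. Then $I(\alpha)>0$, so that the typical rate is at least $-\alpha$. Letting $\alpha$ decrease to $-\mu$ gives the lower bound $\mu$.

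Otherwise $s_+>1$ and $L'(1)<L(1)$. If $L'(1)$ were positive, convexity would give $L(s_+)>0$. So $\alpha=-L'(1)$ is nonnegative, and $I(\alpha)=L(1)-L'(1)>0$. The lower bound is $I(\alpha)-\alpha=L(1)$.

For the averaged rate, take $\alpha=0$ if $L$ reaches its minimum at some $s\le1$, and $\alpha=-L'(1)$ otherwise. This completes the proof of (i).

\section{The two types of quantum transition}
\label{s5}

\subsection{Case $s_*>1$}

Consider $\ell(\theta)=L(1)$ for $\theta\le\theta_*$. This function is finite, and it is convex by H\"older's inequality, because $Y$ is convex in $\theta$. It is left-continuous at $\theta_*$, as an increasing limit of continuous increasing functions. Its slope is at least $1$, and $\ell(\theta_*)>0$ by section \ref{stab}. So $\ell$ has a unique zero $\theta_c<\theta_*$, at which its left derivative is finite and positive. For $\theta<\theta_c$, we have $\lambda\le\ell<0$.

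Next, $\inf_{s>1}L(s)/s\le-\epsilon$. This is Eq. \ref{neg} if $J_*>h_{min}$, and follows from $L(s)\le\ln K-s\epsilon$ if $J_*=h_{min}$. By convexity of $L$, once $L(s)/s$ has stopped decreasing it never decreases again. Hence $\ell>-\epsilon$ implies that $L(s)/s$ decreases on $(0,1]$, and then $\lambda=\lambda_{av}=\ell$.

The condition $\ell>-\epsilon$ holds near $\theta_c$ and on $[\theta_c,\theta_*]$, which proves (a). Inside the ordered phase, $\lambda$ jumps at $J_*$ from $L_*(1)<\ln K$ to $\ln K$.

\subsection{Case $s_*\le1$}

By Eq. \ref{neg}, $\lambda<0$ for all $J<J_*$. At $J_*$, the minimum of $L_*$ is $L_*(s_*)=0$, so that $\lambda=0$.

For $J$ slightly below $J_*$, the infima in Eq. \ref{main} are reached in $[s_-,s_+]$, where Eq. \ref{scaling} applies. If $s_*<1$, the whole interval is allowed, and $(1+y)\sqrt{2-y}$ has its maximum $2$ at $y=1$. Therefore
\begin{equation}
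\frac{1}{\xi_{av}}\sim\frac{s_*}{\xi_{typ}}\sim2\sqrt{2(K-1)a}\left(\frac{b\,\epsilon}{3a}\right)^{3/4}.
\label{ampl}
\end{equation}
At the multicritical point $s_*=1$, only $y\le0$ is allowed, and the prefactor $2$ becomes $\sqrt2$. This proves (b).

If $\E(1/h)=\infty$, then $s_*<s_{max}\le1$. Replacing $(h,J)$ by $(h^\kappa,J^\kappa)$ multiplies $W$ by $\kappa$, and so divides $s_*$ by $\kappa$. The consequences stated after Eq. \ref{mainb} follow.

\section{The length $n_*$ in the region $J>J_*$}
\label{s6}

In this section $J_*>h_{min}$ and $\epsilon$ is small.

\subsection{Lower bound}

Run the recursion at $\theta_*+\epsilon$, starting from $\hat Y_0$ distributed as $Y_*$. The laws of $\hat Y_n$ and $\hat W_n$ increase with $n$, and $\hat Y_{n+1}$ dominates $Y_n$. For $0<s\le s_*$, define
\begin{align}
H_n(s)&=\frac{\E e^{s\hat Y_n}-g_*(s)}{s}=\int_0^\infty dy\,e^{sy}\,[\Pb(\hat Y_n>y)-\Pb(Y_*>y)],\\
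m_n(s)&=\int_{-B}^0dx\,e^{sx}\,[\Pb(\hat W_n>x)-\Pb(W_*>x)].
\end{align}
Both are nonnegative and nondecreasing in $n$. Moreover $H_n$ is nondecreasing in $s$, and $|m_n'|\le Bm_n$. Subtracting Eq. \ref{eqg} at $J_*$ from its analogue for $\hat Y_{n+1}$ gives
\begin{equation}
H_{n+1}=f_n+e^{s\epsilon}\phi_*\frac{(g_*+sH_n)^K-g_*^K}{s},\qquad f_n=\frac{e^{s\epsilon}-1}{s}\phi_*g_*^K-m_{n+1}.
\end{equation}
The source $f_n\le C\epsilon$ is nonincreasing in $n$, and $H_{n+1}\ge f_n+\Lambda_*H_n$.

Let $n$ be the first index with $H_n(s_*)>\epsilon^{3/4}$, and suppose that $n\le\eta\,\epsilon^{-3/4}$ for a small constant $\eta$. Since $\Lambda_*(s_*)=1$, we have for $k<n$
\begin{equation}
0\le H_{k+1}(s_*)-H_k(s_*)\le f_k(s_*)+C\epsilon^{3/2}.
\end{equation}
This has three consequences. First, $n\ge c\,\epsilon^{-1/4}$. Second, $F\equiv\sum_{k<n}f_k(s_*)\ge H_n(s_*)/2$ if $\eta$ is small. Third, $m_{k+1}(s_*)\le C\epsilon$. As $g_*$ is Lipschitz up to $s_*$, the last bound gives $f_k(s_*-x)\ge f_k(s_*)-C\epsilon x$.

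By Eq. \ref{triple}, we can choose $x=C_1n^{-2/3}$ such that $\Gamma=\Lambda_*(s_*-x)$ satisfies $\bar\Gamma\equiv\frac1n\sum_{k<n}\Gamma^k\ge4$. Chebyshev's sum inequality for two nonincreasing sequences then yields
\begin{equation}
H_n(s_*)\ge H_n(s_*-x)\ge\sum_{k<n}\Gamma^{n-1-k}f_k(s_*-x)\ge\bar\Gamma\,(F-C\epsilon nx).
\end{equation}
Here $\epsilon nx\le C_1\eta^{1/3}\epsilon^{3/4}$. For small $\eta$, the right-hand side exceeds $\frac32H_n(s_*)$, which is impossible.

Hence $\E\hat Y_n\le\E Y_*+\epsilon^{3/4}<2B$ for all $n\le\eta\,\epsilon^{-3/4}$. This is the lower bound in Eq. \ref{nstar}.

\subsection{Upper bound}

We compare the steps of Eq. \ref{step} at several couplings, with the same fields. Let $X^*=X^{(\infty)}(\theta_*)$ and $X^+=X^{(n)}(\theta_*+\epsilon)$. Define the nonnegative gain and loss
\begin{equation}
G=X^*-X^{(\infty)}(\theta_*-\epsilon),\qquad V=X^*-X^{(n)}(\theta_*).
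\end{equation}
Convexity in $\theta$ and monotonicity in $n$ give $X^+\ge X^*+G-2V$.

Since $\Lambda_*(s_*)=1$, the density $Ke^{s_*X^*}$ defines a probability $\tilde\Pb$. Eq. \ref{scaling} at $y=0$ gives
\begin{equation}
\tilde\E\,e^{-s_*G}\le1-c\,\epsilon^{3/4}.
\label{gain}
\end{equation}
For the loss, set $u_n=A_*(s_*)\,\E e^{s_*Y_n}\le1$ at $J_*$. Since $W_{n+1}\le W_*$, we have $u_{n+1}-u_n\ge\Psi(u_n)\ge(1-u_n)^2/2$. Therefore
\begin{equation}
\tilde\E\,e^{-s_*V}=u_n^{K-1}\ge1-C/n .
\label{loss}
\end{equation}

Take independent copies of these variables, and let $S^*$ and $S^+$ be the walks with steps $X^*$ and $X^+$. Under $\tilde\Pb$, the Laplace transform of $X^*$ is $\Lambda_*(s_*-x)$. By Eq. \ref{triple} and (A4), the event $\{S^*_m>0,\ S^*_{2m}<-m^{2/3}\}$ has probability at least some $c_0>0$ for large $m$.

Choose $T=(3/s_*)\ln(1/\epsilon)$, $m=\lceil C_2T\epsilon^{-3/4}\rceil$ and $n=C_3m$, with large integers $C_2,C_3$. Markov's inequality with Eqs. \ref{gain} and \ref{loss} shows that
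\begin{equation}
\sum_{i\le m}G_i\ge T+2,\qquad \sum_{i\le2m}V_i\le1
\end{equation}
both hold outside an event of probability $c_0/2$.

When all these events occur, let $j\in(m,2m]$ be the first time after $m$ with $S^*_j<B-T$. Then $S^*_j\ge-T$, and so $S^+_j\ge0$. Thus for some deterministic $j\le2m$, we have $\tilde\Pb(S^*_j<B-T,\ S^+_j\ge0)\ge c_0/(2m)$. Going back to $\Pb$ and using the cyclic inequality (A3), we obtain
\begin{equation}
K^j\,\Pb(S^+_k\ge0\ {\rm for\ all}\ k\le j)\ge\frac{c\,e^{s_*T}}{m^2}=\frac{c}{\epsilon^3m^2}.
\label{surv}
\end{equation}

Consider now a root of generation $n+2m+1$, at coupling $\theta_*+\epsilon$. Its cluster consists of the sites joined to it by a path on which $W\ge0$, and $Y$ is the sum of $\omega$ over this cluster. Along a path of $j$ sites ending at the root, the $W_v$ dominate the partial sums of $j$ independent copies of $X^+$. There are $K^{j-1}$ possible lowest sites, so that by Eq. \ref{surv} the mean size of the cluster is at least $c\,\epsilon^{-3}m^{-2}$.

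At $\theta_*+2\epsilon$, each site of this cluster contributes an additional $\epsilon$. Hence $\E Y_{n+2m+1}\ge c\,\epsilon^{-2}m^{-2}$, which diverges as $\epsilon\to0$. This proves the upper bound in Eq. \ref{nstar}.

\section{Special case of the binary distribution}
\label{s7}

\subsection{Phase diagram for any $K$}

As in \cite{MG}, let $h=h_1$ with probability $p$ and $h=h_2>h_1$ with probability $q=1-p$, and fix $J=\sqrt{h_1h_2}$. The control parameter is now $p$. We set $\rho=\sqrt{h_2/h_1}$ and $t=\rho^s$.

Then $\phi=pt+q/t$ and $D=d\,(1-1/t)$, with $d=\Pb(W<0)$. So $\Delta=\frac{K-1}{K}-d\,Q(t)$, where $Q=(K\phi)^{1/(K-1)}(1-1/t)$. For $t>1$, the derivative $Q'$ is a positive smooth function times $p/q-\Omega(t)$, where
\begin{equation}
\Omega(t)=\frac{t-K}{t^2(t+K-2)} .
\end{equation}
This function is positive for $t>K$, where it has a single critical point, the maximum
\begin{equation}
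t_*=\frac{K+1+\sqrt{(5K-1)(K-1)}}{2}.
\end{equation}

The arguments of sections \ref{s2} and \ref{stab} apply to an increase of $p$. So $Y$ is finite on an interval $[0,p_*]$ with $p_*>0$, and $\Delta$ has a triple zero at $p_*$. This means $p_*/q_*=\Omega(t_*)$.

For $0<p<p_*$, the double zero $t_-$ is a local maximum of $Q$, and is therefore the smaller root of $\Omega(t)=p/q$. By Eq. \ref{main}, the system is disordered exactly when $p<p_*$ and $t_-<\rho$. It is thus ordered for all $p>0$ if $\rho\le K$. Otherwise
\begin{equation}
\frac{p_c}{1-p_c}=
\begin{cases}
\Omega(\rho) & {\rm for}\ K<\rho<t_*\quad{\rm (type\ a)},\\
\Omega(t_*) & {\rm for}\ \rho\ge t_*\quad{\rm (type\ b)}.
\end{cases}
\end{equation}

\subsection{Explicit solution for $K=2$}

Here $t_*=3$ and $p_*=1/28$, the threshold found in \cite{MG,ACCH}. The transition is of type (b) exactly when $h_2/h_1\ge9$.

The quantity $t^2(\Lambda-1)^2=2t^2\Delta$ is a cubic polynomial with roots $t_-,t_-,t_+$. Using $\Lambda=2$ at $t=1$, we find
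\begin{equation}
\Lambda=1+\frac{t_--t}{t\,(t_--1)}\sqrt{\frac{t_+-t}{t_+-1}},\qquad \frac pq=\frac{t_--2}{t_-^3},\qquad t_+=\frac{t_-}{t_--2}.
\label{explicit}
\end{equation}
Near the threshold, $3-t_-\simeq\frac{28}{3}\sqrt{p_*-p}$. For $\rho>3$, Eq. \ref{main} then gives
\begin{equation}
\frac1{\xi_{typ}}\simeq\frac{28\sqrt{42}}{27}\,\frac{\ln\rho}{\ln3}\left(\frac1{28}-p\right)^{3/4}.
\end{equation}

The modified Directed Polymer of \cite{MG} has independent weights, equal to $1/\rho$ with probability $d$ and to $1$ otherwise. At $p_*$ one has $d=7/8$. That model would therefore place the change of type at $\rho=7/3$ instead of $\rho=3$, and would give a finite $\xi_{typ}$ at $p_*$ for all $\rho>7/3$.

The discrepancy can be checked at first order in $p$. An isolated weak site multiplies the weight of a path by $\rho^2$ if it lies on the path, and by $\rho$ if it is a child off the path. The mean factor per generation is then $\frac2\rho[1+p(\rho^2+\rho-2)]$, in agreement with Eq. \ref{explicit} at $t=\rho$. Independent weights give $\frac2\rho[1+3p(\rho-1)]$ instead.

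\section{Conclusion}

Within Boundary Strong Disorder Renormalization on the Cayley tree, the coupling to the boundary is governed by the single function $\Lambda(s)=K\phi(s)g(s)^{K-1}$. The same function controls the stability of the distribution of the renormalized fields. This double role explains the two types of transition.

(a) If the dynamical exponent $1/s_*$ at the cluster threshold is smaller than $1$, then $\Lambda(1)$ crosses $1$ before the threshold, and $\nu_{typ}=1$.

(b) Otherwise the system stays disordered up to the threshold. The interval where $\Lambda<1$ closes with a width of order $\epsilon^{1/2}$ and a depth of order $\epsilon^{3/4}$, so that $\nu_{typ}=3/4$.

The length $n_*$ of the ordered side has the same exponent $3/4$, although our two bounds on it differ by a logarithm. Whether the exponent $3/4$ survives for the Hamiltonian of Eq. \ref{ham} is not settled here.

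\appendix

\section{Reminder on the classical results used}

(A1) {\it Landau's theorem} \cite{widder}. If $Y\ge0$ and $\E e^{sY}$ has a finite abscissa of convergence $s_+$, then this function has no analytic continuation to a neighborhood of $s_+$.

(A2) {\it Free energy of a cascade} (\cite{DS} for independent weights; Theorem 2.1 of \cite{CV} in the form used here). On a tree of branching ratio ${\cal N}\ge2$, attach to the children of each site an independent copy of a vector $(w_1,\dots,w_{\cal N})$ with bounded logarithms. Let $Z_k$ be the sum, over the paths of length $k$ from the root, of the products of the weights. Then almost surely
\begin{equation}
\lim_{k\to\infty}\frac1k\ln Z_k=\inf_{0<s\le1}\frac1s\ln\E\sum_iw_i^s .
\end{equation}

(A3) {\it Random walks.} Let $S$ have independent steps distributed as $X$. The Cram\'er--Chernoff theorem \cite{DZ} states that $\frac1m\ln\Pb(S_m\ge0)\to\inf_{t\ge0}\ln\E e^{tX}$. Moreover
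\begin{equation}
\Pb(S_k\ge0\ {\rm for\ all}\ k\le m)\ge\frac1m\Pb(S_m\ge0),
\end{equation}
because, when $S_m\ge0$, the cyclic shift that starts at a minimum of the walk has nonnegative partial sums.

(A4) {\it Stable limit} \cite{BGT}. If $X$ is bounded below and $\E e^{-xX}-1\sim c\,x^{3/2}$ as $x\to0^+$, then $S_m/m^{2/3}$ converges in law to a stable variable of index $3/2$, whose density is positive on the whole line.

\begin{thebibliography}{99}

\bibitem{fisher} D. S. Fisher, Phys. Rev. B 51, 6411 (1995); F. Igl\'oi and C. Monthus, Phys. Rep. 412, 277 (2005).

\bibitem{cavity} L. B. Ioffe and M. M\'ezard, Phys. Rev. Lett. 105, 037001 (2010); M. V. Feigel'man, L. B. Ioffe and M. M\'ezard, Phys. Rev. B 82, 184534 (2010); O. Dimitrova and M. M\'ezard, J. Stat. Mech. P01020 (2011).

\bibitem{DS} B. Derrida and H. Spohn, J. Stat. Phys. 51, 817 (1988).

\bibitem{M17} C. Monthus, {\it Random Transverse Field Spin-Glass Model on the Cayley tree}, arXiv:1707.04039.

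\bibitem{MG} C. Monthus and T. Garel, {\it Random Transverse Field Ising model on the Cayley Tree: analysis via Boundary Strong Disorder Renormalization}, arXiv:1205.4512.

\bibitem{AB} D. J. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. 15, 1047 (2005).

\bibitem{ACCH} D. Aldous, A. Contat, N. Curien and O. H\'enard, {\it Parking on the infinite binary tree}, arXiv:2205.15932.

\bibitem{CC} A. Contat and N. Curien, {\it Universality for catalytic equations and fully parked trees}, arXiv:2503.17348.

\bibitem{DR} B. Derrida and M. Retaux, J. Stat. Phys. 156, 268 (2014).

\bibitem{CDDHLS} X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi, {\it The Derrida--Retaux conjecture on recursive models}, arXiv:1907.01601.

\bibitem{CHS} X. Chen, Y. Hu and Z. Shi, {\it The dual Derrida--Retaux conjecture}, Stoch. Proc. Appl. 171, 104332 (2024).

\bibitem{widder} D. V. Widder, {\it The Laplace Transform}, Princeton University Press (1941), chapter II.

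\bibitem{CV} F. Comets and V. Vargas, {\it Majorizing multiplicative cascades for directed polymers in random media}, arXiv:math/0510525.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, Springer (1998), section 2.2.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}, Cambridge University Press (1987), sections 8.1 and 8.3.

\end{thebibliography}

\end{document}
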